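\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ns}{\mathbb{N}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sp}{S^{\bullet}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two stacks in parallel and forbidden factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert and Bousquet-M\'elou counted the permutations that two parallel
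stacks can sort, by relating their generating function $S(t)$ to the
series $Q(a,u)$ of quarter plane loops with weighted corners. Assuming
two conjectures on $Q$, they also proved that $S$ becomes singular
exactly when the arguments of $Q$ in this relation reach the critical
curve of $Q$.

We give short proofs of both results. All the functional equations
follow from one linear identity, which is obtained by appending a letter
to a word with forbidden factors. The same identity shows that the
radius of convergence of $S$ is governed by the first zero of a convex
function. This yields the second result without either conjecture.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In how many orders can $n$ items leave a storage device, if they enter
it in the order $12\cdots n$? For a stack, different sequences of
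operations give different outputs, and Knuth~\cite{Knuth} found that the
answer is a Catalan number. Two stacks in parallel were studied soon
afterwards by Even and Itai~\cite{EI}, Tarjan~\cite{Tarjan} and
Pratt~\cite{Pratt}. Their operation sequences are still easy to count,
being closed walks in a quadrant, but many of them now give the same
permutation. We call a permutation \emph{achievable} if two parallel
stacks can produce it. Its inverse is then sortable, and conversely.

The counting problem was solved by Albert and
Bousquet-M\'elou~\cite{AB}, whose paper has two principal results. The
first is a system of functional equations linking the generating
function $S(t)$ of achievable permutations to a series $Q(a,u)$ that
counts quarter plane loops by length and corners
\cite[Thm.~7 and Cor.~9]{AB}. They express both series through a third
one, $C$, which counts connected arch systems, and then eliminate $C$ by
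an inversion in two variables. The second result locates the radius of
convergence $t_c$ of $S$ in terms of that of $Q$ \cite[Thm.~23]{AB}. It
assumes two conjectures on $Q$. Its proof uses analytic continuation and
the open mapping theorem in two complex variables, two implicit function
arguments, and a bound on $C$ that comes from a pair of injections.

Kuszmaul~\cite{Kuszmaul} proved a variant of one of these conjectures.
Elvey Price and Guttmann~\cite{EG} extended the enumeration to deques,
taking the equation of~\cite{AB} as an input. Elvey Price~\cite{EP} then
showed that the two devices have the same growth rate, and deduced that
$2(1-\sqrt t)^2S(t)\ge1$ on $[0,t_c]$. The conjectures of~\cite{AB}
predict equality at $t_c$ and nowhere else, and this was left open
in~\cite{EP}.

In this paper we prove both results of~\cite{AB} from scratch. Achievable
permutations correspond to loops that avoid certain factors, and
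\emph{these factors cannot overlap}. Avoiding them therefore adds just one
scalar series to the linear equation that counts walks, and a symmetry
identifies this series as $1-1/S$. This gives the relation between $S$
and $Q$ directly, without passing through $C$. It also shows that the
walks in the \emph{whole} plane that avoid the same factors have
generating function
\[
\frac1{D(z)},\qquad\text{where}\quad D(z)=2(1-z)^2-\frac1{S(z^2)} .
\]
These walks grow at the same rate as the loops among them, so $D$ first
vanishes at $\sqrt{t_c}$. The second result of~\cite{AB} then follows
from the convexity of $D$ and a direct computation of the radius of $Q$.
No conjecture is needed, and the question on equality is settled as
well.

Section~\ref{sec:can} describes the forbidden factors, and
Section~\ref{sec:enum} derives the functional equations.
Sections~\ref{sec:corners} and~\ref{sec:asympt} deal with the radii of
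$Q$ and $S$ respectively. We close with some remarks in
Section~\ref{sec:final}. References are given for credit only: the
proofs use nothing beyond textbook facts on power series and bounded
operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Canonical operation sequences}
\label{sec:can}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider words on four letters. The \emph{inputs} $\sE$ and $\sN$
push the next item on the first and second stack, and the \emph{outputs}
$\sW$ and $\sS$ pop the first and second stack. We also read these
letters as the steps $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. A word is a
\emph{loop} if, when started at the origin $o$, it stays in $\ns^2$ and
ends at $o$. Thus loops are the complete operation sequences. Being a
loop is a property of the word, so a factor of a walk may be a loop
wherever it starts. A non-empty loop is \emph{primitive} if it first
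returns to $o$ at its last step. A \emph{corner} is a factor $\sE\sS$ or
$\sN\sW$, and $c(w)$ is the number of corners of $w$.

\begin{Definition}
A word, which need not be a loop, is \emph{canonical} if none of its
factors is a corner or a loop beginning with $\sN$.
\end{Definition}

For loops this is the normal form of~\cite[Prop.~6]{AB}, as reformulated
in~\cite{EG}. We include a proof that it is a normal form, condensed
from those papers; the ideas go back to~\cite{EI,Pratt}.

In a loop, the \emph{lifetime} of an item is the real interval from the
time of its input to the time of its output. Two items \emph{cross} if
their lifetimes meet and neither contains the other. Such items must use
different stacks.

\begin{Lemma}\label{lem:closed}
In a loop, let $X$ be a non-empty set of items, none of which crosses an
item outside $X$. Then some factor beginning with the input of $\min X$
is a loop.
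\end{Lemma}
\begin{proof}
Let $J$ be the leftmost component of the union of the lifetimes of the
items of $X$. An item with exactly one of its two operations in $J$
would lie outside $X$, and would cross any item of $X$ whose lifetime
contains that operation. So there is no such item, and the factor
occupying $J$ is a loop.
\end{proof}

\begin{Proposition}\label{prop:can}
Each achievable permutation comes from exactly one canonical loop.
\end{Proposition}
\begin{proof}
Order the letters by $\sW<\sS<\sE<\sN$. We do not change the permutation
$\pi$ produced by a loop if we swap the two letters of a corner, or if
we exchange the two stacks throughout a factor that is a loop. Hence the
lexicographically least loop producing $\pi$ is canonical.

In a loop without corners, if the next item required by $\pi$ is in a
stack, then it is output at once. Otherwise its output would follow an
input, necessarily to the other stack, and this is a corner. If that
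item is not in a stack, the next operation is an input. So $\pi$
determines all lifetimes. Suppose that two distinct canonical loops
produce $\pi$, and let $X$ be the set of items that they send to
different stacks. Crossing items use different stacks in both loops, so
Lemma~\ref{lem:closed} applies to $X$. One of the two loops inputs
$\min X$ by the letter $\sN$, and is therefore not canonical.
\end{proof}

Call a loop \emph{bad} if it begins with $\sN$ and none of its proper
factors is a loop beginning with $\sN$. Bad loops are primitive, and a
word is canonical if and only if it contains no corner and no bad loop.

The \emph{height} of a word is its number of inputs minus its number of
outputs. A word is \emph{rising} if all its prefixes have height $\ge0$,
and \emph{falling} if all its suffixes have height $\le0$.

\begin{Lemma}\label{lem:glue}
A product of rising canonical words is canonical, and so is a product of
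falling canonical words.
\end{Lemma}
\begin{proof}
If a corner or a bad loop is cut into two non-empty pieces, the first
has positive height and the second negative height. So it cannot extend
over several words of the product.
\end{proof}

Loops are rising. Hence the canonical loops are exactly the sequences of
primitive canonical loops.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact enumeration}
\label{sec:enum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of~\cite{AB}. Let $S(t)=\sum_n s_nt^n$ count
achievable permutations by length, and let $\Sp(t)=t+\cdots$ count
primitive canonical loops by half-length. By Section~\ref{sec:can},
\[
S=\frac1{1-\Sp}.
\]
Let $\Qa(x,y)\equiv\Qa(a,u;x,y)$ count walks in $\ns^2$ starting at $o$,
by corners ($a$), length ($u$) and endpoint ($x,y$). Then
$Q(a,u)=\Qa(a,\sqrt u;0,0)$ counts loops by corners and half-length.

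A non-empty loop is \emph{connected} if no proper non-empty factor of it
is a loop. Let $C(b,v)$ count connected loops beginning with $\sE$, by
corners ($b$) and half-length ($v$). This is the series $C$
of~\cite{AB}, where connectedness refers to the graph of crossings.
Indeed, the items of a factor that is a loop cross no other item; for
the converse, apply Lemma~\ref{lem:closed} to a component of the graph
that does not contain item~$1$.

\begin{Theorem}[Albert and Bousquet-M\'elou]\label{thm:eqs}
With $\bx=1/x$ and $\by=1/y$, the series $\Qa$ and $\Sp$ are
characterised by the pair of equations
\begin{multline}\label{eq:Qa}
\bigl(1-u(x+\bx+y+\by)-u^2(a-1)(x\by+y\bx)\bigr)\Qa(x,y)\\
=1-u\by\bigl(1+ux(a-1)\bigr)\Qa(x,0)-u\bx\bigl(1+uy(a-1)\bigr)\Qa(0,y)
\end{multline}
and
\begin{equation}\label{eq:QS}
Q\left(-\Sp,\frac t{(1+\Sp)^2}\right)=\frac{1+\Sp}{1-\Sp}.
\end{equation}
Moreover, writing $Q$ for $Q(a,u)$, the series $C$ and $S$ are
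characterised in turn by
\begin{equation}\label{eq:C}
Q=1+2C\left(1-\frac{1-a}Q,\,uQ^2\right),\qquad
S=1+C\left(1-\frac1S,\,tS^2\right).
\end{equation}
\end{Theorem}

All these equations come from the next lemma. Let $\Omega$ be the
quadrant $\ns^2$, the half plane $\{(i,j):i+j\ge0\}$ or the plane
$\zs^2$. Only the quadrant is used in this section. We let a word also
denote the matrix, indexed by $\Omega$, whose $(p,q)$ entry is $1$ if
the word leads from $p$ to $q$ inside $\Omega$, and $0$ otherwise.
Concatenation becomes the matrix product. Since
$\Omega+\ns^2\subseteq\Omega$, \emph{the matrix of every loop is the
identity}.

\begin{Lemma}\label{lem:main}
Let $\cF$ be a set of primitive loops, none a factor of another. Put
\[
F=\sum_{\ell\in\cF}b^{c(\ell)}z^{|\ell|},\qquad
G=\sum_{w}b^{c(w)}z^{|w|}\,w,
\]
where $w$ ranges over the words that avoid $\cF$, that is, have no
factor in $\cF$. Then, as formal power series in $z$ with matrix
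coefficients,
\begin{equation}\label{eq:main}
G\,\Bigl(1+F-z(\sE+\sN+\sW+\sS)+(1-b)z^2(\sE\sS+\sN\sW)\Bigr)=1.
\end{equation}
\end{Lemma}

This is an easy instance of the Goulden--Jackson cluster
method~\cite{GJ,Gessel}. We prove it by appending a letter, in the
manner of Guibas and Odlyzko~\cite{GO}.

\begin{proof}
Give each word $w$ the weight $b^{c(w)}z^{|w|}w$. We compute in two ways
the total weight $H$ of the words $w\sigma$, where $w$ avoids $\cF$ and
$\sigma$ is a letter.

Appending an input creates neither a corner nor a loop. So the words
$w\sigma$ that end with a corner are exactly the words $w'\sE\sS$ and
$w'\sN\sW$ with $w'$ avoiding $\cF$. Hence
\[
H=zG(\sE+\sN+\sW+\sS)+(b-1)z^2G(\sE\sS+\sN\sW).
\]
On the other hand, either $w\sigma$ avoids $\cF$, or it factors uniquely
as $w'\ell$ with $\ell\in\cF$ and $w'$ avoiding $\cF$. Every such
product $w'\ell$ arises. If not, a member of $\cF$ would begin in $w'$
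and end strictly inside $\ell$. Its common part with $\ell$ would be a
prefix of one loop and a suffix of another, with displacement in
$\ns^2\cap(-\ns^2)=\{o\}$, and $\ell$ would not be primitive. Since
$c(w'\ell)=c(w')+c(\ell)$ and the matrix of $\ell$ is the identity, we
get $H=G-1+GF$.
\end{proof}

We note two consequences. The second factor of~\eqref{eq:main} is
unchanged by transposition, and by the reflection $p\mapsto\bar p$ in
the diagonal, since each of these exchanges $\sE\sS$ and $\sN\sW$. The
same then holds for its inverse:
\begin{equation}\label{eq:sym}
G(p,q)=G(q,p)=G(\bar p,\bar q).
\end{equation}
Next, let $\Omega=\ns^2$. If $\cF$ is empty, then $G(o,o)=Q(b,z^2)$. For
general $\cF$, dividing the second factor of~\eqref{eq:main} by $1+F$
brings us back to this case, with $z$ replaced by $z/(1+F)$ and $1-b$ by
$(1-b)(1+F)$. Thus
\begin{equation}\label{eq:scale}
(1+F)\,G(o,o)=Q\left(1-(1-b)(1+F),\frac{z^2}{(1+F)^2}\right).
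\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eqs}]
We make three choices of $\cF$, with $\Omega=\ns^2$.

\smallskip
\emph{The empty set.} Take $b=a$ and $z=u$. Multiply the entry
$(o,(i,j))$ of~\eqref{eq:main} by $x^iy^j$ and sum:
\begin{multline*}
\Qa(x,y)=1+u(x+y)\Qa(x,y)
+u\by\bigl(1+ux(a-1)\bigr)\bigl(\Qa(x,y)-\Qa(x,0)\bigr)\\
+u\bx\bigl(1+uy(a-1)\bigr)\bigl(\Qa(x,y)-\Qa(0,y)\bigr).
\end{multline*}
This is~\eqref{eq:Qa}, and it determines $\Qa$ by induction on the power
of $u$.

\smallskip
\emph{The bad loops.} Take $b=0$ and $t=z^2$. Then $G$ counts canonical
words, and $G(o,o)=S$. A non-empty canonical loop is an $\sE$ followed
by a canonical walk from $(1,0)$ to $o$ in $\ns^2$. Any such walk will
do, since it cannot begin with $\sS$. Hence $zG((1,0),o)=S-1$, and
by~\eqref{eq:sym},
\[
zG(o,(1,0))=zG(o,(0,1))=S-1 .
\]
No corner in $\ns^2$ ends at $o$. The entry $(o,o)$ of~\eqref{eq:main}
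therefore reads $(1+F)S-2(S-1)=1$, that is,
\begin{equation}\label{eq:F}
F=1-1/S=\Sp(z^2).
\end{equation}
Now~\eqref{eq:scale} is exactly~\eqref{eq:QS}. This equation forces
$\Sp(0)=0$. Its coefficient of $t^n$ gives $2[t^n]\Sp$ in terms of
earlier coefficients, so it determines $\Sp$.

\smallskip
\emph{The connected loops.} Take $v=z^2$. Then $F=2C(b,v)$ by
reflection. Also $G(o,o)=1$, because every non-empty loop has a
connected factor. So~\eqref{eq:scale} reads $1+2C(b,v)=Q(a,u)$, with
\[
a=1-(1-b)\bigl(1+2C(b,v)\bigr),\qquad u=\frac v{(1+2C(b,v))^2}.
\]
It follows that $b=1-(1-a)/Q$ and $v=uQ^2$. As $a=b+O(v)$ and
$u=v+O(v^2)$, this change of variables is an isomorphism between
$\qs[a][[u]]$ and $\qs[b][[v]]$. Hence the first equation
of~\eqref{eq:C} holds and determines $C$. Setting $a=-\Sp$ and
$u=t/(1+\Sp)^2$ in it, and using~\eqref{eq:QS}, gives the second
equation. The latter determines $S$ recursively, since $C$ is a multiple
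of $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corners in quarter plane loops}
\label{sec:corners}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\rho_Q(a)$ be the radius of convergence of $Q(a,\cdot)$. We shall
need it for $-1/3\le a\le0$. Its value is part of Conjecture~11
of~\cite{AB}, where a non-rigorous derivation is credited to Raschel.

\begin{Proposition}\label{prop:rho}
Let $-1/2<a<1$ and $r=1-\sqrt{(1+a)/2}$. Then
\[
\rho_Q(a)=\frac{r^2}{(1-a)^2}=\frac1{(2+\sqrt{2+2a})^2}.
\]
\end{Proposition}

We let the matrices of Section~\ref{sec:enum} act on the complex Hilbert
space $\ell^2(\ns^2)$. The lower bound is a numerical range argument, of
a kind familiar for Toeplitz operators~\cite{BH}. The upper bound
recovers the norm of a non-negative symmetric matrix from one diagonal
entry of its powers, as is done for random walks~\cite{Kesten}.

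\begin{proof}
Put $\kappa(z)=a+2z^2$. Then $r$ lies in $(0,1/2)$ and is the smaller
root of
\[
(1-2z)^2-\kappa(z)=2z^2-4z+1-a .
\]
The product of the roots is $(1-a)/2$, so $r^2<(1-a)/2$.

The operator $A=\sW+\sS$ has norm at most $2$ and adjoint
$A^*=\sE+\sN$. Since $\sE\sW=\sN\sS=1$, we have
\begin{align*}
T(z)&:=1-a-z(\sE+\sN+\sW+\sS)+z^2(\sE\sS+\sN\sW)\\
&\phantom{:}=(1-zA^*)(1-zA)-\kappa(z).
\end{align*}
Let $e$ be the indicator vector of $o$. Apply Lemma~\ref{lem:main} with
$\cF$ empty, $b=a$, and $z/(1-a)$ in place of $z$. It gives, near $z=0$,
\[
f(z):=\frac1{1-a}\,Q\left(a,\frac{z^2}{(1-a)^2}\right)=\ip{T(z)^{-1}e}{e}.
\]
We must show that $f$ has radius of convergence $r$.

\smallskip
\emph{The radius is at least $r$.} For a unit vector $\psi$, consider
the real polynomial
\[
\varphi(z)=\ip{T(z)\psi}{\psi}
=1-a-2z\operatorname{Re}\ip{A\psi}{\psi}+\bigl(\|A\psi\|^2-2\bigr)z^2 .
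\]
For real $z$ with $|z|<r$,
\[
\varphi(z)=\|(1-zA)\psi\|^2-\kappa(z)\ge(1-2|z|)^2-\kappa(|z|)>0 .
\]
If $\varphi$ has non-real roots, their squared modulus is
$(1-a)/(\|A\psi\|^2-2)\ge(1-a)/2>r^2$. Thus all roots of $\varphi$ have
modulus at least $r$, and for complex $z$ with $|z|<r$,
\[
|\varphi(z)|\ge(1-a)(1-|z|/r)^2 .
\]
This bound does not depend on $\psi$. So $T(z)$ and its adjoint are
bounded below, and $T(z)^{-1}$ exists and is analytic for $|z|<r$.

\smallskip
\emph{The radius is at most $r$.} For $0<z<1/2$, the operator
\[
L=(1-zA)^{-1}(1-zA^*)^{-1}=\sum_{i,j\ge0}z^{i+j}A^i(A^*)^j
\]
is positive definite, with non-negative entries and norm at most
$(1-2z)^{-2}$. As $\kappa(r)=(1-2r)^2>0$, we can fix $z_0\in(0,r)$ with
$\kappa(z_0)>0$. For $z_0\le z<r$ we have $\kappa\|L\|<1$ and
$T=L^{-1}-\kappa$, so $f(z)$ equals
\begin{equation}\label{eq:neumann}
\sum_{k\ge0}\kappa^k\ip{L^{k+1}e}{e}.
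\end{equation}
On $[z_0,1/2)$, each term of this sum is a power series in $z-z_0$ with
non-negative coefficients. Adding these series gives the Taylor series
of $f$ at $z_0$. If the radius of $f$ exceeded $r$, this Taylor series,
and hence~\eqref{eq:neumann}, would converge at some $z\in(r,1/2)$.

But at such a point $\kappa>(1-2z)^2$. Let $\psi$ be the indicator
vector of $\{0,\dots,m\}^2$, normalised to length $1$. As $m\to\infty$,
each $\ip{A^i(A^*)^j\psi}{\psi}$ tends to $2^{i+j}$, so we can fix $m$
such that $\kappa\ip{L\psi}{\psi}>1$. All coordinates of $Le$ are
positive, since every point can be joined to $o$ by outputs. So
$Le\ge\varepsilon\psi$ coordinatewise for some $\varepsilon>0$, and
\[
\ip{L^{k+2}e}{e}\ge\varepsilon^2\ip{L^k\psi}{\psi}
\ge\varepsilon^2\ip{L\psi}{\psi}^k,
\]
by Jensen's inequality for the spectral measure of $L$ at $\psi$.
Therefore~\eqref{eq:neumann} diverges.
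\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic analysis}
\label{sec:asympt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement of the result}

Let $t_c$ be the radius of convergence of $S$, and let
$z_c=\sqrt{t_c}$. Since $1\le s_n\le16^n$, we have $0<z_c\le1$.

\begin{Theorem}\label{thm:radius}
We have $\Sp(t_c)\le1/3$. On $[0,t_c]$, the function $t/(1+\Sp(t))^2$ is
increasing and satisfies
\begin{equation}\label{eq:bound}
\frac t{(1+\Sp(t))^2}\le\rho_Q(-\Sp(t)).
\end{equation}
Equality holds at $t=t_c$ and only there. Furthermore,
\begin{equation}\label{eq:crit}
S(t_c)=\frac1{2(1-\sqrt{t_c})^2}.
\end{equation}
\end{Theorem}

Apart from~\eqref{eq:crit}, this is Theorem~23 of~\cite{AB} with both of
its hypotheses removed. These were that the coefficients of $Q$ lie in
$\ns[a+1]$, and that $\partial Q/\partial u$ is finite at $u=\rho_Q(a)$
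for $-1/3\le a\le0$. Formula~\eqref{eq:crit} is equivalent to the
expression for $t_c$ obtained in~\cite[Cor.~24]{AB} under a third
conjecture.

\subsection{Relating canonical words to canonical loops}

\begin{Lemma}\label{lem:growth}
The number $g_n$ of canonical words of length $n$ satisfies
\[
z_c^{-n}\le g_n\le(n+1)^5z_c^{-n}.
\]
\end{Lemma}

The upper bound adapts a construction of Elvey Price~\cite{EP}, who
balanced blocks of height zero against their mirror images in order to
stay in the quadrant. We allow blocks of any height, by going out below
the diagonal and coming back above it (Figure~\ref{fig:loop}). Cutting a
walk at a lowest point is a device of Hammersley and Welsh~\cite{HW}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72]
\draw[gray] (0,5)--(0,0)--(5.2,0);
\draw[gray,dashed] (0,0)--(5,5);
\draw[thick] (1,2)--(0,2)--(0,0)--(2,0)--(2,1);
\draw[thick] (4.5,3.5)--(4.5,4.5)--(4.8,4.5)--(3.5,4.5);
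\draw[thick,->,decorate,
  decoration={snake,amplitude=3pt,segment length=13pt,post length=4pt}]
  (2,1)--(4.5,3.5);
\draw[thick,->,decorate,
  decoration={snake,amplitude=3pt,segment length=13pt,post length=4pt}]
  (3.5,4.5)--(1,2);
\node at (3.8,1.9) {$\xi$};
\node at (1.8,3.7) {$\eta$};
\node[below left] at (0,0) {$o$};
\node[below] at (2,0) {$2m$};
\node[left] at (0,2) {$2m$};
\end{tikzpicture}
\caption{A canonical loop built from a rising word $\xi$ and a falling
word $\eta$.}
\label{fig:loop}
\end{figure}

\begin{proof}
Fix $n\ge1$. Factors of canonical words are canonical, so
$s_k\le g_{2k}\le4^ng_n^{2k/n}$. Taking $k$th roots and letting
$k\to\infty$ gives the lower bound.

Now fix $(i,j)$ with $i+j\ge0$, and let $h$ be the number of rising
canonical words of length $n$ and displacement $(i,j)$.
Apply~\eqref{eq:sym} to canonical words in the half plane. It shows
that, among canonical words of length $n$, there are also $h$ rising
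ones with displacement $(j,i)$, and $h$ falling ones with each of the
displacements $(-i,-j)$ and $(-j,-i)$.

Let $\xi$ be a product of $2k$ of these rising words, with displacements
alternately $(i,j)$ and $(j,i)$. Let $\eta$ be a similar alternating
product of $2k$ falling words. With $m=n+1$, put
\[
\alpha=\sE^{2m}\sN^m\,\xi\,\sN^m\sE,\qquad
\beta=\sW^{m+1}\,\eta\,\sW^m\sS^{2m}.
\]
Both words are canonical by Lemma~\ref{lem:glue}. We claim that
$\alpha\beta$ is a canonical loop.

Start it at $o$, and put $d=k(i+j)$. The factor $\xi$ goes from $(2m,m)$
to $(2m+d,m+d)$, and each of its vertices is within $n$ steps of the
segment joining these points. So it stays in $\ns^2$, strictly below the
diagonal. Likewise $\eta$ goes from $(m+d,2m+d)$ to $(m,2m)$ in $\ns^2$,
strictly above the diagonal. Thus $\alpha\beta$ is a loop. The junction
of $\alpha$ and $\beta$ is $\sE\sW$, which is not a corner. Every step
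of $\alpha$ starts on or below the diagonal, and every step of $\beta$
ends on or above it. So a loop that extends across the junction starts
on the diagonal. It then begins with the first or the last step of
$\alpha$, hence with $\sE$. This proves the claim.

We have built $h^{4k}$ canonical loops of half-length $2kn+4m+1$.
Letting $k\to\infty$ gives $h\le z_c^{-n}$. A word of length $n$ has
$(n+1)^2$ possible displacements. So there are at most
$(n+1)^2z_c^{-n}$ rising canonical words of length $n$, and as many
falling ones. Finally, cutting a canonical word after a prefix of
minimal height splits it into a falling and a rising canonical word.
Summing over the $n+1$ positions of the cut gives the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radius}}

Apply Lemma~\ref{lem:main} to the bad loops, with $b=0$ and
$\Omega=\zs^2$. The matrix of every word now has row sums $1$. Taking
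row sums in~\eqref{eq:main} and using~\eqref{eq:F}, we obtain
\[
\sum_{n\ge0}g_nz^n=\frac1{D(z)},\qquad D(z)=1-4z+2z^2+\Sp(z^2).
\]
The series $D$ converges on $[0,z_c)$, because $S$ dominates $\Sp$. By
Lemma~\ref{lem:growth}, the left-hand side is finite on $[0,z_c)$ and
tends to infinity at $z_c$. Hence $D(z)\to0$ as $z\to z_c$. By monotone
convergence $\Sp$ converges at $t_c$, and
\begin{equation}\label{eq:D}
D(z)>0\quad\text{for }0\le z<z_c,\qquad D(z_c)=0 .
\end{equation}
Since $D(z)=2(1-z)^2-1/S(z^2)$, this proves~\eqref{eq:crit}.

The function $D$ is convex, so~\eqref{eq:D} forces $D'<0$ on $[0,z_c)$.
For $t=z^2\in(0,t_c)$ this means
\[
2t\,(\Sp)'(t)<4z-4z^2\le1 .
\]
Thus the derivative of $t/(1+\Sp)^2$, which is
$\bigl(1+\Sp-2t(\Sp)'\bigr)/(1+\Sp)^3$, is positive. Next,
$\Sp=t+O(t^2)$ has non-negative coefficients, so $2\Sp\le t(\Sp)'+t$.
Therefore
\[
4\Sp\le2t\,(\Sp)'+2z^2<4z-2z^2<1+\Sp,
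\]
where the last inequality is $D(z)>0$. Hence $\Sp\le1/3$ on $[0,t_c]$.

Finally, let $t=z^2\in[0,t_c]$ and $a=-\Sp(t)$. Then $-1/3\le a\le0$,
so Proposition~\ref{prop:rho} applies, and~\eqref{eq:bound} is
equivalent to
\[
z\le1-\sqrt{(1+a)/2}.
\]
As $z\le1$ and $D(z)=2(1-z)^2-(1+a)$, this is in turn equivalent to
$D(z)\ge0$, with the same case of equality. We conclude
by~\eqref{eq:D}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some remarks and questions}
\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two hypotheses of~\cite[Thm.~23]{AB} have been bypassed here, not
proved, and they keep their interest as questions about quarter plane
loops. Our computation of $\rho_Q(a)$ stops at $a=-1/2$ because $r$ then
reaches $1/2$, where $1-zA$ ceases to be invertible. This is the point
at which the formula conjectured in~\cite{AB} changes its form.

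Equation~\eqref{eq:crit} describes $t_c$ only implicitly, and our
argument does not give the subexponential behaviour of $s_n$. The
numerical study in~\cite{EG} suggests that $1/t_c\approx8.2814$ and that
$s_nt_c^n$ decays like $n^{-\gamma}$ with $\gamma\approx2.473$. Can this
exponent be obtained from the operator $T(z)$ near $z=r$?

\end{document}
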